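\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\usc}{\mathit{USC}}
\newcommand{\uc}{\mathit{UC}}

\begin{document}

\title[Feller Properties of nonlinear Diffusions by Coupling]{Feller Properties of nonlinear Diffusions \\ by Coupling}
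\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Criens and Niemann on the Feller properties of one-dimensional diffusions with uncertain local characteristics. The smoothing effect of the sublinear semigroup, originally obtained from a strong Markov selection and the regularity theory of linear diffusions with measurable coefficients, is derived by running two independent processes until they meet. The argument also yields a Lipschitz estimate, applies to all bounded Borel functions, and needs only one nondegenerate control at each point.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{nonlinear diffusion} on the real line is specified by a set \(\Theta(y) \subset \bR \times \bR_+\) of possible drifts and variances at every point \(y\). If \(\cR(x)\) denotes the set of continuous semimartingale laws that start at \(x\) and whose differential characteristics stay in \(\Theta(X)\), where \(X\) is the canonical process, then the associated sublinear semigroup is
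\begin{equation} \label{eq: T}
T_t \psi (x) := \sup_{P \in \cR(x)} E^P \big[ \psi(X_t) \big].
\end{equation}
For continuous coefficients of linear growth and convex sets \(\Theta(y)\), Criens and Niemann \cite[Theorem~2.19]{CN} showed that \(T_t\) preserves upper semicontinuity, that it preserves continuity under a local Lipschitz condition, and that under ellipticity it turns bounded upper semicontinuous functions into continuous ones. The aim of this article is to prove all parts of their theorem by elementary stochastic calculus.

The deepest part is the smoothing effect. Its proof in \cite{CN} has three stages. Krylov's selection procedure produces an optimal strong Markov family, the structure theory of Markovian semimartingales shows that this family solves a martingale problem with measurable coefficients, and results of Stroock and Varadhan on such problems give its strong Feller property. The extensions to other settings in \cite{C22, C24, CNmulti} also pass through Markov selections. The selection is used because the usual way to compare two starting points, namely to apply the same control at both, requires solving a stochastic differential equation (SDE) with random coefficients. As explained in \cite{CN}, ellipticity is not known to suffice for this.

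Our observation is that the two processes need not use the same control. Take any \(P \in \cR(x)\). From a nearby point \(y\), run an \emph{independent} diffusion with a \emph{constant} control until it meets \(X\), and follow \(X\) afterwards. The resulting law belongs to \(\cR(y)\). Thus \(T_t\psi(x) - T_t\psi(y)\) is controlled by the probability that no meeting occurs by time \(t\), and It\^o's formula for two quadratic polynomials shows that this probability is \(O(|x - y|)\). No optimal law is needed, and no Markov property. The method relies on the fact that real-valued continuous paths cannot cross without meeting. It does not give the selection principles of \cite{CN}, which have their own interest.

Let us place the ingredients in the literature. The independent coupling goes back to Doeblin and is classical for linear one-dimensional diffusions, see \cite{Lindvall}. Estimating a coupling time with a concave function of the distance is also standard, see \cite{PW}, and \cite{LZZ} contains a recent localized coupling proof of a strong Feller property for branching processes. For nonlinear equations, the closest results known to us are the gradient bounds of Porretta and Priola \cite{PP}, who use an analytic counterpart of coupling for viscosity solutions, of Song \cite{Song}, who couples SDEs driven by \(G\)-Brownian motion, and of Conforti \cite{Conforti}, who couples controlled diffusions by reflection. What we add is that in the setting of \cite{CN} the simplest of all couplings suffices, because it asks nothing of the process to be imitated.

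For the remaining assertions we describe \(\cR(x)\) by supermartingale inequalities. These visibly survive weak limits, conditioning, pasting and shrinking of the filtration. One lemma therefore replaces both the analysis of limiting characteristics in \cite[Section~3]{CN} and the dynamic programming theory imported there from \cite{CNsem}. This description is not ours. Characterizations of this kind are due to Krylov \cite{Krylov}, and Park, Criens and Park \cite{PCP} have recently used a supermartingale problem to construct semigroups on upper semicontinuous functions in much greater generality. We prove the case that we need. Under the local Lipschitz condition we use the classical same-control argument (cf.\ \cite{EKNJ}), which also underlies the proof in \cite{CNsem}, and apply it directly to \(T_t\psi\).

The article is organized as follows. Section~\ref{sec: main} contains the setting and the statements. Section~\ref{sec: R} treats the sets \(\cR(x)\). The Feller properties are deduced in Section~\ref{sec: proof main}, and the coupling estimate is proved in Section~\ref{sec: coupling}, which does not depend on Section~\ref{sec: proof main}.

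\section{Main Results} \label{sec: main}
\subsection{The Setting}
Let \(\Omega := C(\bR_+; \bR)\) carry the topology of locally uniform convergence. We write \(X\) for the canonical process, \(\cF_t := \sigma(X_s, s \leq t)\) for its filtration, \(\theta_s \omega := \omega(s + \cdot\,)\) for the shift, and \(\fP(\Omega)\) for the Polish space of probability measures on \(\Omega\) with the weak topology. Fix a nonempty compact metrizable space \(F\) and functions \(b \colon F \times \bR \to \bR\) and \(a \colon F \times \bR \to \bR_+\), and put
\[
\Theta(x) := \big\{ (b(f, x), a(f, x)) \colon f \in F \big\}.
\]

\begin{SA} \label{SA}
The functions \(b\) and \(a\) are continuous, each set \(\Theta(x)\) is convex, and for some \(K > 0\) we have \(b(f, x)^2 + a(f, x) \leq K (1 + x^2)\) on \(F \times \bR\).
\end{SA}

\begin{definition}
Let \(Y\) be a continuous adapted process with deterministic initial value, defined on a filtered probability space that satisfies the usual conditions. We call \(Y\) \emph{admissible} if
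\[
Y = Y_0 + \int_0^\cdot \beta_s \, ds + M, \qquad \langle M \rangle = \int_0^\cdot \alpha_s \, ds,
\]
for a continuous local martingale \(M\) and predictable processes \(\beta, \alpha\) with \((\beta_s, \alpha_s) \in \Theta(Y_s)\) for almost every \((s, \omega)\). We refer to \((\beta, \alpha)\) as the \emph{densities} of \(Y\).
\end{definition}

Let \(\cR(x)\) be the set of all \(P \in \fP(\Omega)\) under which \(X\) starts at \(x\) and is admissible for the usual augmentation of \((\cF_t)_{t \in \bR_+}\). Since adding null sets does not affect semimartingale characteristics, this is the set \(\cR(x)\) of \cite{CN}. On spaces other than \(\Omega\), probability and expectation are denoted by \(\bP\) and \(\bE\).

\subsection{Feller Properties}
For bounded Borel \(\psi \colon \bR \to \bR\), define \(T_t \psi\) by \eqref{eq: T}. As \(\cR(x)\) is nonempty (Proposition~\ref{prop: R} below), each \(T_t\) is sublinear and monotone and preserves constants, and \(T_0 = \operatorname{id}\). The symbols \(\usc_b\), \(C_b\) and \(\uc_b\) stand for the bounded functions on \(\bR\) that are upper semicontinuous, continuous and uniformly continuous, respectively, and \(C_0\) for the continuous functions that vanish at infinity.

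\begin{definition}
For \(\cH \in \{\usc_b, C_b, C_0\}\), the family \((T_t)_{t \in \bR_+}\) has the \emph{\(\cH\)--Feller property} if \(T_t(\cH) \subset \cH\) and \(T_s T_t = T_{s + t}\) on \(\cH\) for all \(s, t \in \bR_+\). It has the \emph{strong \(\usc_b\)--Feller property} if \(T_t(\usc_b) \subset C_b\) for \(t > 0\), and the \emph{uniform strong \(\usc_b\)--Feller property} if \(T_t(\usc_b) \subset \uc_b\) for \(t > 0\).
\end{definition}

\begin{condition}[Local Lipschitz Continuity] \label{cond: lip}
For each \(N > 0\), the functions \(b(f, \cdot\,)\) and \(\sqrt{a}(f, \cdot\,)\), \(f \in F\), have a common Lipschitz constant \(L_N\) on \([-N, N]\).
\end{condition}

\begin{condition}[Ellipticity] \label{cond: ell}
The function \(a\) is strictly positive.
\end{condition}

\begin{condition}[Boundedness and Uniform Ellipticity] \label{cond: unif}
There are constants \(0 < \lambda \leq \Lambda\) with \(|b| \leq \Lambda\) and \(\lambda \leq a \leq \Lambda\) on \(F \times \bR\).
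\end{condition}

The following is \cite[Theorem~2.19]{CN}.

\begin{theorem} \label{thm: main}
Under Standing Assumption~\ref{SA}, the family \((T_t)_{t \in \bR_+}\) has
\begin{enumerate}
\item[\textup{(i)}] the \(\usc_b\)--Feller property;
\item[\textup{(ii)}] the \(C_b\)--Feller property, if Condition~\ref{cond: lip} holds;
\item[\textup{(iii)}] the \(C_0\)--Feller and the strong \(\usc_b\)--Feller properties, if Condition~\ref{cond: ell} holds;
\item[\textup{(iv)}] the uniform strong \(\usc_b\)--Feller property, if Condition~\ref{cond: unif} holds.
\end{enumerate}
\end{theorem}

Both smoothing statements come from a single estimate.

\begin{theorem}[Lipschitz Smoothing] \label{thm: smoothing}
Let \(I \subset \bR\) be an interval, \(f_0 \in F\), \(0 < \lambda \leq \Lambda\) and \(0 < r \leq \lambda / (12 \Lambda)\). Assume that
\[
|b(f, z)| \leq \Lambda, \qquad a(f, z) \leq \Lambda, \qquad a(f_0, z) \geq \lambda
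\]
whenever \(f \in F\) and \(\operatorname{dist}(z, I) \leq r\). Then, for all bounded Borel \(\psi\), all \(t > 0\) and all \(x, y \in I\),
\begin{equation} \label{eq: smoothing}
|T_t \psi(x) - T_t \psi(y)| \leq \frac{12 (1 + 3\Lambda)}{\lambda} \, \|\psi\|_\infty \, \frac{|x - y|}{r \wedge \sqrt{t}}.
\end{equation}
\end{theorem}

\begin{remark} \label{rem: weak}
Only one control has to be nondegenerate in Theorem~\ref{thm: smoothing}. Accordingly, our proof of Theorem~\ref{thm: main}~(iii) uses only that \(\max_{f \in F} a(f, x) > 0\) for every \(x\). This covers, for instance, the degenerate \(G\)-Brownian motion with \(\Theta \equiv \{0\} \times [0, 1]\).
\end{remark}

We will use two properties of \(\cR\). The second is the sequential form of the upper hemicontinuity and compactness established in \cite{CN}.

\begin{proposition} \label{prop: R}
Let \(x \in \bR\).
\begin{enumerate}
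\item[\textup{(a)}] The set \(\cR(x)\) is nonempty and contains the law of every admissible process that starts at \(x\).
\item[\textup{(b)}] If \(x_n \to x\) and \(P_n \in \cR(x_n)\), then a subsequence of \((P_n)\) converges to an element of \(\cR(x)\).
\end{enumerate}
\end{proposition}

\section{The Properties of \texorpdfstring{\(\cR\)}{R}} \label{sec: R}
\subsection{Preparations}
Besides basic stochastic calculus and weak convergence (see \cite{KS}), the article relies on three textbook facts.
\begin{enumerate}
\item[(F1)] An SDE with continuous coefficients of linear growth has a global weak solution from every starting point \cite[Theorems~IV.2.3 and IV.2.4]{IW}.
\item[(F2)] Consider an SDE, driven by a given Brownian motion, whose coefficients are predictable in \((t, \omega)\) and are locally Lipschitz and of linear growth in space, uniformly in \((t, \omega)\). It has a global adapted solution on the given space from every starting point \cite[Theorem~3.1.1]{PR}.
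\item[(F3)] If \(E\) and \(E'\) are Polish and \(\Gamma \subset E \times E'\) is a Borel set whose sections \(\Gamma_e\), \(e \in E\), are nonempty and compact, then there is a Borel map \(\gamma \colon E \to E'\) with \(\gamma(e) \in \Gamma_e\) for all \(e\) \cite[Theorem~18.18]{Kechris}.
\end{enumerate}
Of these, only (F1) enters Proposition~\ref{prop: R} and Theorem~\ref{thm: smoothing}.

For \(x, p, q \in \bR\), \(\phi \in C^2(\bR)\) and \(\omega \in \Omega\), set
\begin{gather*}
H(x, p, q) := \max_{f \in F} \big\{ p \, b(f, x) + \tfrac{1}{2} q \, a(f, x) \big\}, \qquad A\phi(x) := H(x, \phi'(x), \phi''(x)), \\
S^\phi_t(\omega) := \phi(\omega(t)) - \int_0^t A\phi(\omega(s)) \, ds.
\end{gather*}
The function \(H\) is continuous because \(F\) is compact. Hence, for \(\phi \in C^2_c(\bR)\), each \(S^\phi_t\) is a bounded continuous function on \(\Omega\).

\begin{lemma} \label{lem: super}
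A continuous adapted process \(Y\) with deterministic initial value is admissible if and only if \(S^\phi(Y)\) is a supermartingale for every \(\phi \in C^2_c(\bR)\).
\end{lemma}
\begin{proof}
If \(Y\) is admissible, It\^o's formula gives
\begin{equation} \label{eq: ito}
dS^\phi_t(Y) = \phi'(Y_t) \, dM_t - \big[ A\phi(Y_t) - \beta_t \phi'(Y_t) - \tfrac{1}{2} \alpha_t \phi''(Y_t) \big] dt.
\end{equation}
The term in square brackets is nonnegative, and the stochastic integral is a martingale because \(\phi'(Y)^2 \alpha\) is bounded.

For the converse, let \(g(y) := p y + q y^2 / 2\) with rational \(p, q\). Choosing \(\phi = g\) on \([-N, N]\) and stopping when \(|Y|\) reaches \(N\), we see that \(S^g(Y)\) is a continuous local supermartingale. By the Doob--Meyer theorem, it is a continuous semimartingale with nonincreasing finite variation part. The case \((p, q) = (1, 0)\) shows that \(Y\) is a continuous semimartingale, say \(Y = Y_0 + B + M\). Computing the finite variation part of \(S^g(Y)\) by It\^o's formula, we find that almost surely, for all rational \(p, q\),
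\[
(p + q Y_t) \, dB_t + \tfrac{1}{2} q \, d\langle M \rangle_t \leq H(Y_t, p + q Y_t, q) \, dt
\]
as measures on bounded time intervals. Taking \((p, q) = (\pm 1, 0)\) shows that \(B\) is absolutely continuous, and then \((p, q) = (0, 1)\) shows the same for \(\langle M \rangle\). Let \(\beta\) and \(\alpha\) be predictable densities. For almost every \((t, \omega)\),
\[
(p + q Y_t) \beta_t + \tfrac{1}{2} q \alpha_t \leq H(Y_t, p + q Y_t, q)
\]
holds for all rational \(p, q\), and by continuity for all real \(p, q\). Replacing \(p\) by \(p - q Y_t\), we conclude that no linear functional strictly separates \((\beta_t, \alpha_t)\) from the compact convex set \(\Theta(Y_t)\). Thus \((\beta_t, \alpha_t) \in \Theta(Y_t)\).
\end{proof}

\begin{lemma} \label{lem: moments}
Let \(V_m(y) := (1 + y^2)^m\) for \(m \in \{-1, 2\}\), and let \(c := 4\sqrt{K} + 6K\). If \(Y\) is admissible and \(Y_0 = y\), then, for all \(t, N \geq 0\),
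\[
\bE \big[ V_m(Y_t) \big] \leq e^{ct} V_m(y), \qquad \bP \Big( \sup_{s \leq t} |Y_s| \geq N \Big) \leq \frac{e^{ct} V_2(y)}{V_2(N)}.
\]
\end{lemma}
\begin{proof}
We have \(|V_m'(z)| \leq 4 V_m(z) (1 + z^2)^{-1/2}\) and \(|V_m''(z)| \leq 12 V_m(z) (1 + z^2)^{-1}\), so that \(A V_m \leq c V_m\). By It\^o's formula, \(e^{-ct} V_m(Y_t)\) is a nonnegative local supermartingale, hence a supermartingale. This gives the first bound, and the maximal inequality gives the second.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: R}}
Let \(\cP\) be the set of all \(P \in \fP(\Omega)\) under which every \(S^\phi\), \(\phi \in C^2_c(\bR)\), is an \((\cF_t)\)-supermartingale. A continuous supermartingale remains one for the usual augmentation, so Lemma~\ref{lem: super} says that
\begin{equation} \label{eq: R}
\cR(x) = \big\{ P \in \cP \colon P(X_0 = x) = 1 \big\}.
\end{equation}

(a). If \(Y\) is admissible, then \(S^\phi(Y)\) is a supermartingale, and by the tower property it is also one for the natural filtration of \(Y\). So the law of \(Y\) lies in \(\cP\), and \eqref{eq: R} applies. For any \(f_0 \in F\), (F1) provides an admissible process from any starting point, namely a weak solution of
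\begin{equation} \label{eq: constant}
dY_t = b(f_0, Y_t) \, dt + \sqrt{a}(f_0, Y_t) \, dW_t.
\end{equation}

(b). Let \(\Xi\) consist of the functions \(h \, (S^\phi_t - S^\phi_s)\), where \(\phi \in C^2_c(\bR)\), \(s < t\), and \(h \colon \Omega \to [0, 1]\) is continuous and \(\cF_s\)-measurable. Such \(h\) approximate the indicator of any set in \(\cF_s\) in \(L^1(P)\). Therefore
\begin{equation} \label{eq: P}
\cP = \bigcap_{\xi \in \Xi} \big\{ P \in \fP(\Omega) \colon E^P[\xi] \leq 0 \big\}.
\end{equation}
Every \(\xi \in \Xi\) is bounded and continuous, so \(\cP\) is closed. Next, the densities of \(X\) under \(P_n\) satisfy \(\beta^4 + \alpha^2 \leq K^2 V_2(X)\). For \(s < t \leq T\), the inequalities of H\"older and Burkholder--Davis--Gundy and Lemma~\ref{lem: moments} yield
\[
E^{P_n} \big[ |X_t - X_s|^4 \big] \leq C (t - s) \int_s^t E^{P_n} \big[ V_2(X_u) \big] du \leq C e^{cT} V_2(x_n) (t - s)^2,
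\]
where \(C\) depends only on \(K\) and \(T\). By Kolmogorov's criterion, \((P_n)\) is tight. Every limit point lies in \(\cP\) and has initial law \(\delta_x\), so it belongs to \(\cR(x)\). \qed

\section{Proof of Theorem~\ref{thm: main}} \label{sec: proof main}
\subsection{Proof of (i)}
Let \(\psi \in \usc_b\) and \(u := T_t \psi\). By the portmanteau theorem, \(P \mapsto E^P[\psi(X_t)]\) is upper semicontinuous. Proposition~\ref{prop: R}~(b) shows that \(\cR\) has compact values and a closed graph. In particular, the supremum in \eqref{eq: T} is attained. Let \(x_n \to x\) be such that \(u(x_n)\) converges, and let \(P_n \in \cR(x_n)\) be maximizers. A subsequence converges to some \(P \in \cR(x)\), whence \(\lim_n u(x_n) \leq E^P[\psi(X_t)] \leq u(x)\). Thus \(u \in \usc_b\).

We verify \(T_{s + t} \psi = T_s u\) by the usual conditioning and pasting argument. It rests on the identity
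\begin{equation} \label{eq: shift}
(S^\phi_w - S^\phi_v) \circ \theta_s = S^\phi_{s + w} - S^\phi_{s + v}, \qquad 0 \leq v \leq w.
\end{equation}
Take \(P \in \cR(x)\), and let \(P_\omega\) be a regular conditional law of \(\theta_s\) given \(\cF_s\). For each \(\xi \in \Xi\), \eqref{eq: shift} gives \(E^{P_\omega}[\xi] = E^P[\xi \circ \theta_s \mid \cF_s](\omega) \leq 0\) for \(P\)-almost all \(\omega\). As \(\fP(\Omega)\) is second countable, countably many of the closed sets in \eqref{eq: P} already have intersection \(\cP\). Hence \(P_\omega \in \cR(\omega(s))\) for \(P\)-almost all \(\omega\), and \(E^P[\psi(X_{s + t})] \leq E^P[u(X_s)]\). This proves \(T_{s + t}\psi \leq T_s u\).

For the opposite inequality, note that \(\{ (y, Q) \colon Q \in \cR(y), \ E^Q[\psi(X_t)] \geq u(y) \}\) is a Borel set with nonempty compact sections. So (F3) gives a Borel family of maximizers \(Q_y \in \cR(y)\). Given \(P \in \cR(x)\), let \(P'\) be the law that agrees with \(P\) on \(\cF_s\) and under which \(\theta_s\) has conditional law \(Q_{X_s}\) given \(\cF_s\). Each \(S^\phi\) is a \(P'\)-supermartingale on \([0, s]\) since \(P \in \cP\). It is one on \([s, \infty)\) by \eqref{eq: shift} and Fubini's theorem, since \(Q_y \in \cP\) and \(\cF_{s + v} = \cF_s \vee \theta_s^{-1}(\cF_v)\). Therefore \(P' \in \cR(x)\), and
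\[
T_{s + t}\psi(x) \geq E^{P'} \big[ \psi(X_{s + t}) \big] = E^P \big[ u(X_s) \big].
\]
Taking the supremum over \(P\) finishes the proof of (i). \qed

\smallskip
Since \(C_0 \subset C_b \subset \usc_b\), only the mapping properties in (ii)--(iv) remain to be shown.

\subsection{Proof of (ii)}
Let \(\psi \in C_b\), \(x, y \in [-k, k]\) and \(P \in \cR(x)\), and let \((\beta, \alpha)\) be the densities of \(X\). By (F3), there is a Borel map \(\gamma\) from the closed set \(\{(z, \vartheta) \colon \vartheta \in \Theta(z)\}\) to \(F\) such that \((b, a)(\gamma(z, \vartheta), z) = \vartheta\). Extend it by a constant to \(\bR \times \bR^2\). Then \(f_s := \gamma(X_s, (\beta_s, \alpha_s))\) is predictable and \((\beta_s, \alpha_s) = (b, a)(f_s, X_s)\) almost everywhere. On an extension of the probability space there is a Brownian motion \(W\) (see \cite[Theorem~3.4.2]{KS}) with
\[
dX_s = b(f_s, X_s) \, ds + \sqrt{a}(f_s, X_s) \, dW_s.
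\]
By (F2), this equation, with the same \(f\) and \(W\), has a solution \(Y\) that starts at \(y\). It is admissible, so \(\bE[\psi(Y_t)] \leq T_t\psi(y)\) by Proposition~\ref{prop: R}~(a).

For \(N > k\), let \(\rho\) be the first time at which \(|X| \vee |Y|\) reaches \(N\), and put \(\ell_N := 2L_N + L_N^2\). It\^o's formula and Gronwall's lemma give \(\bE[|X_{t \wedge \rho} - Y_{t \wedge \rho}|^2] \leq e^{\ell_N t} |x - y|^2\). Let \(w_N\) be the modulus of continuity of \(\psi\) on \([-N, N]\). For \(\varepsilon > 0\), Lemma~\ref{lem: moments} and Chebyshev's inequality show that
\begin{align*}
E^P \big[ \psi(X_t) \big] - T_t\psi(y) &\leq w_N(\varepsilon) + 2\|\psi\|_\infty \big( \bP(\rho \leq t) + \bP(|X_{t \wedge \rho} - Y_{t \wedge \rho}| > \varepsilon) \big) \\
&\leq w_N(\varepsilon) + 2\|\psi\|_\infty \Big( \frac{2 e^{ct} V_2(k)}{V_2(N)} + \frac{e^{\ell_N t} |x - y|^2}{\varepsilon^2} \Big).
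\end{align*}
The last expression is independent of \(P\) and symmetric in \(x\) and \(y\), so it bounds \(|T_t\psi(x) - T_t\psi(y)|\). Letting \(y \to x\), then \(\varepsilon \to 0\), and then \(N \to \infty\), we obtain \(T_t \psi \in C_b\). \qed

\subsection{Proof of (iii) and (iv)}
Let \(t > 0\) and let \(\psi\) be bounded and Borel. Under Condition~\ref{cond: unif}, Theorem~\ref{thm: smoothing} applies with \(I = \bR\). Hence \(T_t\psi\) is Lipschitz continuous, which proves (iv).

For (iii), fix \(x_0 \in \bR\) and choose \(f_0\) with \(\lambda := a(f_0, x_0)/2 > 0\). Let \(\Lambda\) be the maximum of \(|b| \vee a\) on \(F \times [x_0 - 1, x_0 + 1]\). By continuity of \(a\), Theorem~\ref{thm: smoothing} applies with \(I = [x_0 - r, x_0 + r]\) for small \(r\). So \(T_t\psi\) is locally Lipschitz continuous, which gives the strong \(\usc_b\)--Feller property. For the decay at infinity we use the same Lyapunov function as \cite{CN}. If \(\psi \in C_0\) and \(\varepsilon > 0\), then \(|\psi| \leq \varepsilon + \kappa V_{-1}\) for some \(\kappa > 0\), and Lemma~\ref{lem: moments} yields \(|T_t\psi| \leq \varepsilon + \kappa e^{ct} V_{-1}\). Hence \(T_t\psi \in C_0\). \qed

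\section{The Independent Coupling: Proof of Theorem~\ref{thm: smoothing}} \label{sec: coupling}
The hypotheses persist when \(r\) is replaced by \(r \wedge \sqrt{t}\), so we may assume \(r^2 \leq t\). By subdividing the segment between \(x\) and \(y\), we may also assume \(0 < \delta := |x - y| \leq r\).

\smallskip
\emph{Step 1: The coupling.} Take \(P \in \cR(x)\) and a weak solution \(Y\) of \eqref{eq: constant} with \(Y_0 = y\), and pass to the product of the two filtered spaces, with the usual augmentation. By independence, \(X\) and \(Y\) remain admissible, with unchanged densities \((\beta, \alpha)\) and \((\beta', \alpha') = (b, a)(f_0, Y)\), and \(\langle X, Y \rangle = 0\). Define
\[
\tau := \inf\{ s \geq 0 \colon X_s = Y_s \}, \qquad Z := Y_{\cdot \wedge \tau} + X - X_{\cdot \wedge \tau}.
\]
Up to time \(\tau\), the process \(Z\) equals \(Y\) and has densities \((\beta', \alpha')\). After \(\tau\), it equals \(X\) and has densities \((\beta, \alpha)\). Thus \(Z\) is admissible and starts at \(y\). By Proposition~\ref{prop: R}~(a),
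\begin{equation} \label{eq: coupling}
E^P \big[ \psi(X_t) \big] - T_t\psi(y) \leq \bE \big[ \psi(X_t) - \psi(Z_t) \big] \leq 2 \|\psi\|_\infty \, \bP(\tau > t).
\end{equation}

\smallskip
\emph{Step 2: The meeting time.} Set
\[
D := \operatorname{sgn}(x - y) (X - Y), \qquad U := (X - x)^2 + (Y - y)^2, \qquad \eta := t \wedge \tau \wedge \inf\{ s \geq 0 \colon U_s \geq r^2 \}.
\]
On \([0, \eta]\) we have \(|X - x| \leq r\), \(|Y - y| \leq r\) and, by continuity of the paths, \(0 \leq D \leq 3r\). In particular, \(|\beta|, |\beta'|, \alpha, \alpha' \leq \Lambda\) and \(\alpha' \geq \lambda\) almost everywhere on this interval, and the stochastic integrals in the next two applications of It\^o's formula have mean zero. First, as \(6 r \Lambda \leq \lambda / 2\),
\begin{align*}
0 \leq \bE \big[ D_\eta (3r - D_\eta) \big] &\leq \delta (3r - \delta) + \bE \int_0^\eta \big( |3r - 2D_s| \, |\beta_s - \beta'_s| - \alpha_s - \alpha'_s \big) ds \\
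&\leq 3 r \delta + (6 r \Lambda - \lambda) \, \bE[\eta] \leq 3 r \delta - \tfrac{1}{2} \lambda \, \bE[\eta].
\end{align*}
Hence \(\bE[\eta] \leq 6 r \delta / \lambda\). Second, as \(r \leq 1/12\),
\[
\bE[U_\eta] = \bE \int_0^\eta \big( 2 (X_s - x) \beta_s + 2 (Y_s - y) \beta'_s + \alpha_s + \alpha'_s \big) ds \leq (4r + 2) \Lambda \, \bE[\eta] \leq 3 \Lambda \, \bE[\eta].
\]
On \(\{\tau > t\}\), either \(\eta = t \geq r^2\) or \(U_\eta = r^2\). Consequently,
\[
\bP(\tau > t) \leq \frac{\bE[\eta + U_\eta]}{r^2} \leq \frac{6 (1 + 3\Lambda)}{\lambda} \, \frac{\delta}{r}.
\]
Insert this into \eqref{eq: coupling}, take the supremum over \(P \in \cR(x)\), and exchange the roles of \(x\) and \(y\). This gives \eqref{eq: smoothing}. \qed

\end{document}
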